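\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GaL}{\mathrm{\Gamma L}}
\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Solvable factors via field traces]{A short proof of the classification of solvable factors of almost simple groups}
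\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Li, Li, Wang, Xia and Zou completed the classification of the solvable factors of almost simple groups. We give a short proof of their theorem from the same starting point. The unitary, orthogonal and symplectic families are treated at once, as groups acting on the pairs of field elements whose product has trace one. The orbits of the unipotent part of a factor are then given by Hilbert's Theorem~90, and one divisibility condition yields the whole list. The argument also covers all but one of the small groups previously left to a computer, and finds additional factors in three of them.
\end{abstract}

\maketitle

\section{Introduction}

Subgroups $H$ and $K$ form a \emph{factorization} of a group $G$ when $G=HK$, that is, when $H$ is transitive on the cosets of $K$. If $G$ is almost simple, $H$ is solvable and $K$ is core-free, we call $H$ a \emph{solvable factor} of $G$.

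Building on the maximal factorizations of Liebeck, Praeger and Saxl~\cite{LPS}, Li and Xia~\cite{LX} reduced the determination of solvable factors to a few infinite families of classical groups, and found an overgroup of $H$ in each. Burness and Li~\cite{BL} found the least possible order of $H$. Feng, Li, Li, Wang, Xia and Zou~\cite{FLLWXZ} then decided exactly which subgroups are factors. The purpose of this paper is to reprove their main theorem, whose precise form is given in Section~\ref{sec:class}.

\begin{theorem}[{\cite[Theorem~1.1]{FLLWXZ}}]\label{thm:main}
The solvable factors of the finite almost simple groups can be listed explicitly.
\end{theorem}

The proof in~\cite{FLLWXZ} computes point stabilizers for each of three geometries, counts unipotent orbits with character sums, and returns to the tables of~\cite{LPS} for the necessity of its conditions and for the factors that occur only over $\bbF_2$ and $\bbF_4$. Three observations replace these steps.
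\begin{enumerate}[(1)]
\item In all three geometries the relevant group acts, by the same formulas, on a set $\{(x,y)\in F\times F\mid\Tr_{F/F_0}(xy)=1\}$ for suitable fields $F_0\leqslant F$.
\item Each summand of the unipotent radical changes $xy$ by the elements $c-c^\tau$, for some automorphism $\tau$ of $F$. So its orbits are given by Hilbert's Theorem~90.
\item What remains is for a group of field automorphisms to be transitive on the elements of trace one in an extension $E/F_0$. This happens only for $E=F_0$, $\bbF_4/\bbF_2$ and $\bbF_{16}/\bbF_4$.
\end{enumerate}

Several ingredients are due to others. The coordinates $F\times F$, the modules $U(i)$, the invariant $d(I)$, the splitting of $H$ by a normalizer argument and the description of the orbits by traces come from~\cite{FLLWXZ}, which builds on the module analysis in~\cite{BL}. The parameters for subgroups of $\GaL_1(p^n)$ go back to Foulser~\cite{Foulser}; see also~\cite{LLP}. Our treatment of their transitivity is the full-period theorem of Hull and Dobell~\cite{HD}, whose connection with Dickson nearfields is noted in~\cite{Djagba}. Labelling quadratic forms by vectors is classical; see~\cite[\S7.7]{DM}.

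No result of~\cite{FLLWXZ} is used. As in that paper, we start from~\cite{LX} and quote~\cite{BL} for orthogonal groups of odd dimension. Apart from standard facts on classical groups~\cite{KL}, the only other input is Huppert's theorem on solvable transitive linear groups. The applications of Theorem~\ref{thm:main} in~\cite{FLLWXZ} are not discussed here.

\section{The classification}\label{sec:class}

Throughout, $q=p^f$ with $p$ prime. In a classical group with a form, $R$ is the unipotent radical of the stabilizer of a maximal totally singular subspace $U$ of the natural module $V$. We use the following form of~\cite[Theorem~1.1]{LX}; see remarks (i) and (ii) after that theorem.

\begin{theorem}[Li--Xia]\label{thm:LX}
Let $G=HK$ be almost simple with socle $\overline L$, where $H$ is solvable and $K$ is core-free. Then either the factorization is in one of the explicit lists \cite[Theorem~1.1(a)--(c) and Table~1.2]{LX}, or, up to isomorphisms of simple groups, $\overline L$ is in Table~$\ref{tab:LX}$, the group $\Nor_{\overline L}(K\cap\overline L)$ is the stabilizer of a member of $\Delta$, and $H\cap\overline L$ lies in the projective image of the group in the last column.
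\end{theorem}

\begin{table}[htbp]
\caption{The infinite families ($m\geqslant2$)}\label{tab:LX}
\centering\small
\begin{tabular}{|c|l|l|l|}
\hline
Row & $\overline L$ & $\Delta$ & Overgroup\\
\hline
1 & $\mathrm{PSL}_m(q)$ & all $1$-spaces & $\GL_1(q^m){:}m$\\
2 & $\mathrm{PSU}_{2m}(q)$ & nonsingular $1$-spaces & $R{:}\GL_1(q^{2m}){:}m$\\
3 & $\POm^+_{2m}(q)$, $m\geqslant3$ & $1$-spaces with a vector of norm $1$ & $R{:}\GL_1(q^m){:}m$\\
4 & $\Sp_{2m}(q)$, $q$ even, $q^m>4$ & elliptic forms polarizing to the given form & $R{:}\GL_1(q^m){:}m$\\
5 & $\Omega_{2m+1}(q)$, $q$ odd & $1$-spaces with perp of minus type & $R{:}\GL_1(q^m){:}m$\\
\hline
\end{tabular}
\end{table}

In row~3 we have scaled the quadratic form so that the $1$-space in question contains a vector of norm~$1$. Let $B$ be the normalizer in $G$ of $\Nor_{\overline L}(K\cap\overline L)$. Then $B$ is core-free and contains $K$, so we need only decide when $G=HB$. Put $G_0=B\overline L$. By Dedekind's law,
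\begin{equation}\label{eq:G0}
G=HB\iff G=HG_0\text{ and }H\cap G_0\text{ is transitive on }\Delta.
\end{equation}
The group $G_0$ is induced by semilinear maps preserving $\Delta$. In rows~2--5 such a map, after multiplication by a scalar, preserves the form up to its associated field automorphism. We write $\widehat G$ for the group of all semilinear maps with the latter property. The main case is the following.

\begin{hypothesis}\label{hyp}
Let $L\leqslant G\leqslant\widehat G$, where $L$ is $\SU_{2m}(q)$, $\Omega^+_{2m}(q)$ or $\Sp_{2m}(q)$ as in row~2, 3 or~4, and $L\neq\Omega_8^+(3)$. Let $B$ be the stabilizer in $G$ of a member of $\Delta$, and let $H$ be a solvable subgroup of $G$ stabilizing $U$.
\end{hypothesis}

\subsection{One-dimensional transitive groups}

Let $F=\bbF_{p^n}$, let $\omega$ generate $F^\times$, and let $\varphi$ be the map $y\mapsto y^p$. Let $T=\GaL_1(p^n)=F^\times{:}\la\varphi\ra$ be the group of maps $y\mapsto\lambda y^\sigma$ with $\lambda\in F^\times$ and $\sigma\in\Aut(F)$. Any $S\leqslant T$ has the form
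\[
S=\la\omega^\ell,g\ra,\qquad g\colon y\mapsto\omega^jy^{p^k},\qquad\ell=|F^\times:S\cap F^\times|,\qquad k=|T:SF^\times|.
\]

\begin{theorem}\label{thm:one}
Let $S$ be as above, let $Z\leqslant F^\times$, and put $e=\gcd(\ell,|F^\times:Z|)$. Then $SZ$ is transitive on $F^\times$ if and only if
\begin{enumerate}[\rm(a)]
\item every prime divisor of $e$ divides $p^k-1$ and does not divide $j$, and
\item $p^k\equiv1\pmod4$ if $4$ divides $e$.
\end{enumerate}
In this case $ek$ divides $n$, and the stabilizer of $1$ in $SZ$ is $\la\varphi^{ek}\ra$.
\end{theorem}

This is the criterion of~\cite[Theorem~3.10]{FLLWXZ}.

\subsection{Solvable factors}

Under Hypothesis~\ref{hyp}, define an integer $M$, a set $J$ and a field $F_0$ by the table below, and put $F=\bbF_{q^M}$ and $n=Mf$. Note that $n\geqslant3$. Let $Z$ be the group of scalars in $\widehat G$.
\[
\begin{array}{lcccc}
\hline
L & M & J & F_0 & |Z|\\
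\hline
\SU_{2m}(q) & 2m & \{i\text{ odd}\mid1\leqslant i\leqslant M/2\} & \bbF_q & q+1\\
\Omega_{2m}^+(q) & m & \{i\mid1\leqslant i\leqslant M/2\} & \bbF_q & \gcd(2,q-1)\\
\Sp_{2m}(q) & m & \{i\mid0\leqslant i\leqslant M/2\} & \bbF_2 & 1\\
\hline
\end{array}
\]
In Section~\ref{sec:red} we identify $V$ with $F\times F$ and $U$ with $F\times0$. The group $T$ then embeds in $\widehat G$, with $Z\leqslant F^\times$, by letting $y\mapsto\lambda y^\sigma$ act as
\begin{equation}\label{eq:T}
(x,y)\mapsto(\lambda^{-1}x^\sigma,\lambda y^\sigma).
\end{equation}
For $i\in J$ and $a\in F$, define $u_{i,a}\colon(x,y)\mapsto(x+h_{i,a}(y),y)$, where
\[
h_{0,a}(y)=ay,\qquad h_{i,a}(y)=ay^{q^i}-(ay)^{q^{-i}}\ \text{ for }i\geqslant1,
\]
and exponents of $q$ are read modulo $M$. Let $U(i)=\{u_{i,a}\mid a\in F\}$, and for $I\subseteq J$ let
\[
U(I)=\prod_{i\in I}U(i),\qquad d(I)=\gcd(I\cup\{M\}).
\]
When $q=2$ and $M=6$, we also define, for $b\in F^\times$,
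\[
U_b=\{u_{1,a}\mid a\in b\,\bbF_8\},\qquad S_b=\la\omega^3,\ y\mapsto by^4\ra.
\]

\begin{theorem}\label{thm:factors}
Assume Hypothesis~$\ref{hyp}$. Then $G=HB$ if and only if $H$ is conjugate under $L$ to a group $P{:}S$ with $P\leqslant R$ and $S\leqslant T$, such that $SZ$ is transitive on $F^\times$ and one of the following holds, where $I\subseteq J$ and $k=|T:SF^\times|$:
\begin{enumerate}[\rm(a)]
\item $L$ is unitary or orthogonal, $P=U(I)$, and $d(I)=1$;
\item $L$ is orthogonal, $P=U(I)$, $d(I)=2$, $q\in\{2,4\}$, and $k$ is odd;
\item $L$ is symplectic, $P=U(I)$, and either $0\in I$ or $q^{d(I)}=2$;
\item $L$ is symplectic, $P=U(I)$, $0\notin I$, $q^{d(I)}=4$, and $k$ is odd;
\item $L$ is $\SU_6(2)$, $\Omega_{12}^+(2)$ or $\Sp_{12}(2)$, $P=U_b\times U(I)$ and $SZ=S_b$, where $b$ is a non-cube in $\bbF_{64}$ and $\varnothing\neq I\subseteq J\setminus\{1\}$.
\end{enumerate}
\end{theorem}

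\begin{remark}
Parts (a)--(d) are Theorems~2.6--2.8 of~\cite{FLLWXZ}, where our unitary module $U(2i-1)$ is called $U(i)$. The conditions on $G$ stated there for $q=4$ hold automatically, since for odd $k$ the subgroup $S$ of $G$ is not $\bbF_4$-linear. Those theorems exclude $\SU_4(2)$, $\Sp_4(8)$, $\Omega_8^+(3)$ and the three groups in~(e), and leave them to \textsc{Magma}. Of these, only $\Omega_8^+(3)$ is excluded here. It remains a finite computation, which we do not carry out.
\end{remark}

We can now state Theorem~\ref{thm:main} precisely. By Theorem~\ref{thm:LX} and~\eqref{eq:G0}, it suffices to list the groups $H\cap G_0$ that arise in Table~\ref{tab:LX}. Lifted to $V$, they are as follows, up to conjugacy.
\begin{itemize}
\item Row~1: the groups given by Theorem~\ref{thm:one} with $F=\bbF_{q^m}$ and $Z=\bbF_q^\times$, apart from Huppert's finitely many exceptions (see Section~\ref{sec:one}).
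\item Rows~2--4, for $\overline L\neq\POm_8^+(3)$: the groups in Theorem~\ref{thm:factors}.
\item Row~5: the groups containing $R$, stabilizing $U$, and inducing on $V/U^\perp$ a group given by Theorem~\ref{thm:one} with $F=\bbF_{q^m}$ and $Z=\{\pm1\}$, again apart from Huppert's exceptions.
\end{itemize}

\section{Subgroups of $\GaL_1(p^n)$}\label{sec:one}

\begin{proof}[Proof of Theorem~$\ref{thm:one}$]
We have $SZ\cap F^\times=\la\omega^e\ra$. The orbits of this normal subgroup on $F^\times$ are labelled by $\mathbb Z/e\mathbb Z$, and $g$ permutes them by $x\mapsto tx+j$, where $t=p^k$. So $SZ$ is transitive exactly when this map is an $e$-cycle.

Suppose that it is. Then it induces a full cycle modulo every divisor of $e$. Modulo a prime it has no fixed point, which gives~(a). Modulo $4$ it is not the involution $x\mapsto j-x$, which gives~(b).

Conversely, assume (a) and (b). The $u$-th iterate sends $0$ to $js_u$, where $s_u=(t^u-1)/(t-1)$. Let $\pi$ be a prime dividing $e$, so that $\pi\mid t-1$. By lifting the exponent, $s_u$ and $u$ have the same $\pi$-part unless $\pi=2$ and $t\equiv3\pmod4$. In that case $4\nmid e$, and $s_u\equiv u\pmod2$. Hence $e\mid js_u$ if and only if $e\mid u$, and the map is an $e$-cycle.

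Finally, $|SZ|=(p^n-1)n/(ek)$. So if $SZ$ is transitive, the stabilizer of $1$ is the subgroup of order $n/(ek)$ in $\la\varphi\ra$.
\end{proof}

The next lemma says that a transitive group contains a large part of $F^\times$. Call an integer \emph{sparse} if it is $p^u$ or $p^u+p^v$ with $u,v\in\{0,\dots,n-1\}$ distinct.

\begin{lemma}\label{lem:large}
Let $n\geqslant2$, let $S\leqslant T$ be transitive on $F^\times$, and put $N=S\cap F^\times$ and $\eta=\lfloor3n/4\rfloor$. Then $|N|>p^\eta$. Moreover, unless $p^n=64$ and $|N|=21$, distinct sparse integers are incongruent modulo $|N|$.
\end{lemma}

\begin{proof}
Put $\gamma=n-\eta=\lceil n/4\rceil$. Theorem~\ref{thm:one} gives $\ell k\mid n$, so $\ell\leqslant4\gamma/k$. We claim that
\[
\ell(p+1)\leqslant p^{\gamma+1}\quad\text{unless }(p^n,\ell)=(64,3).
\]
For $p\geqslant5$ this follows from $\ell\leqslant4\gamma$. For $p\leqslant3$ we have $\ell\leqslant2\gamma$, because Theorem~\ref{thm:one} gives $\ell\leqslant2$ when $k=1$. This settles $p=3$. If $p=2$, then $\ell$ is odd, so $3\ell\leqslant6\gamma-3\leqslant2^{\gamma+1}$ for $\gamma\neq2$. For $\gamma=2$ only $\ell=3$ fails, and then $n=6$. The claim follows.

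In the exceptional case $|N|=21>2^4$. Otherwise $|N|=(p^n-1)/\ell>p^\eta+p^{\eta-1}-1$, and so
\[
|N|\geqslant p^\eta+p^{\eta-1}.
\]
Suppose that two sparse integers are congruent modulo $|N|$. Multiplication by $p$ modulo $p^n-1$ rotates their $n$ digits in base $p$ and preserves the congruence. Together they occupy at most four positions, so some $\gamma-1$ cyclically consecutive positions are empty in both. Rotate these to the top. Both integers now lie between $1$ and $p^\eta+p^{\eta-1}\leqslant|N|$, so they are equal.
\end{proof}

Huppert's theorem (\cite{Huppert}; see~\cite[Theorem~6.8]{MW}) states that a solvable subgroup of $\GL_n(p)$ transitive on nonzero vectors is conjugate into $\GaL_1(p^n)$, with finitely many known exceptions. In these, either $p^n\in\{3^2,5^2,7^2,11^2,23^2\}$, or $p^n=3^4$ and the Fitting subgroup is extraspecial of order $32$. We need a semilinear version.

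\begin{lemma}\label{lem:Huppert}
Let $W$ be $F$ viewed as a space of dimension $m\geqslant2$ over a subfield $\bbF_r$. Let $X\leqslant\GaL(W)$ be solvable and transitive on $1$-spaces. Then either $X$ is conjugate under $\SL(W)$ to a subgroup of $T$, or $X\bbF_r^\times$ is one of Huppert's exceptions and $(m,r)$ is $(4,3)$ or $(2,p)$ with $p$ odd.
\end{lemma}

\begin{proof}
The group $Y=X\bbF_r^\times$ is solvable and transitive on nonzero vectors. If $(m,r)=(2,9)$, then $Y$ is not an exception, as it has a normal cyclic subgroup of order $8$. So we may assume that $Y$ normalizes a field $A\subseteq\mathrm{End}_{\bbF_p}(W)$ of order $p^n$. Put $N=Y\cap A^\times$.

Suppose that a generator $\zeta$ of $\bbF_r^\times$ is not in $A$. Since $A$ is its own centralizer, $\zeta$ induces a nontrivial automorphism of $A$. The endomorphism $c\mapsto[c,\zeta]$ of $N$ then has its kernel in a proper subfield of $A$, and its image in the proper subfield $A\cap\bbF_r$ of $\bbF_r$. Hence $|N|\leqslant p^{\lfloor n/2\rfloor+\lfloor n/4\rfloor}\leqslant p^\eta$, contrary to Lemma~\ref{lem:large}.

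Thus $\bbF_r\subseteq A$, and so $A$ is conjugate to $F$ under $\GL(W)$. The conjugating element can be taken in $\SL(W)$, since the determinant maps $F^\times$ onto $\bbF_r^\times$. As $T$ is the normalizer of $F$, the lemma follows.
\end{proof}

\section{Reduction to a single action}\label{sec:red}

Assume Hypothesis~\ref{hyp}. Let $V=F\times F$, $U=F\times0$ and $W=0\times F$, and put
\[
Q(x,y)=\Tr_{F/\bbF_q}(xy).
\]
In the orthogonal case, $Q$ is the quadratic form. In the symplectic case, the alternating form $\beta$ is the polarization of $Q$. In the unitary case, let $\zeta\in\bbF_{q^2}$ act as the scalar $(x,y)\mapsto(\zeta^qx,\zeta y)$, and take the Hermitian form
\[
\beta\big((x,y),(x',y')\big)=\Tr_{F/\bbF_{q^2}}(x'y)+\Tr_{F/\bbF_{q^2}}(xy')^q.
\]
Then $\beta(v,v)=Q(v)$, so a semilinear map lies in $\widehat G$ exactly when it preserves $Q$ up to its field automorphism.

The stabilizer of $U$ in $\widehat G$ is $R{:}D$, where $D$ stabilizes $U$ and $W$ and acts faithfully on $W$ as $\GaL(W)$. Both $R$ and $\SL(W)$ lie in $L$. The group $D$ preserves $Q$ up to field automorphisms; in the symplectic case this is because $Q(u+w)=\beta(u,w)$ for $u\in U$ and $w\in W$. The maps~\eqref{eq:T} form a subgroup $T$ of $D$, and $Z\leqslant F^\times\leqslant T$.

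For $i\geqslant1$ we have
\begin{equation}\label{eq:inc}
y\,h_{i,a}(y)=c-c^{q^{-i}},\qquad\text{where }c=ay^{1+q^i}.
\end{equation}
Hence $u_{i,a}$ preserves $Q$, and in the unitary case it is $\bbF_{q^2}$-linear because $i$ is odd. In the symplectic case $u_{0,a}$ preserves $\beta$. So $U(i)\leqslant R$ for all $i\in J$.

The map $a\mapsto u_{i,a}$ is a homomorphism. It is injective for $i<M/2$, and has kernel $\bbF_{q^{M/2}}$ for $i=M/2$. Different $U(i)$ involve different monomials in $y$, so their product is direct. Its order is $q^{m^2}$, $q^{m(m-1)/2}$ or $q^{m(m+1)/2}$ in the three cases, which is $|R|$. Thus
\[
R=\bigoplus_{i\in J}U(i).
\]
Finally, if $g\in T$ is given by~\eqref{eq:T}, then substitution shows that
\begin{equation}\label{eq:conj}
g^{-1}\circ u_{i,a}\circ g=u_{i,a'},\qquad\text{where }(a')^\sigma=a\lambda^{1+q^i}.
\end{equation}
In particular, $T$ normalizes every $U(i)$.

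\begin{proposition}\label{prop:model}
Let $\Lambda=\{(x,y)\in V\mid\Tr_{F/F_0}(xy)=1\}$. There is an action of $\widehat G$ on $\Lambda$ such that $G=HB$ if and only if $HZ$ is transitive on $\Lambda$. In it, $D$ and the groups $U(i)$ with $i\geqslant1$ act as they do on $V$, while $u_{0,a}$ acts as
\[
(x,y)\mapsto(x+ay+\sqrt a,\,y).
\]
\end{proposition}

\begin{proof}
Since $L$ is transitive on $\Delta$, we have $G=HB$ if and only if $H$ is transitive on $\Delta$. In the unitary and orthogonal cases, $\Lambda$ is the set of vectors of norm $1$, and $\Delta$ is identified with the set of $Z$-orbits on $\Lambda$.

In the symplectic case, the quadratic forms polarizing to $\beta$ are the forms
\[
Q_v(w)=Q(w)+\beta(v,w)^2\qquad(v\in V),
\]
and these are distinct. Computed in dual bases of $U$ and $W$, the Arf invariant of $Q_v$ is $Q(v)^2$. So $Q_v$ is elliptic exactly when $\Tr_{\bbF_q/\bbF_2}(Q(v))=1$, and $v\mapsto Q_v$ identifies $\Lambda$ with $\Delta$. An element $g$ preserving $Q$ up to its field automorphism sends $Q_v$ to $Q_{g(v)}$. For $u=u_{0,a}$ we have $u^2=1$ and $Q(u(w))=Q(w)+\beta((\sqrt a,0),w)^2$. Hence $u$ sends $Q_v$ to $Q_{u(v)+(\sqrt a,0)}$.
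\end{proof}

\section{The unipotent radical}

\subsection{Submodules}

The group $H\cap R$ is not known in advance to be an $\bbF_q$-subspace, so we work over $\bbF_p$.

\begin{proposition}\label{prop:sub}
Let $S\leqslant T$ be transitive on $F^\times$, and put $N=S\cap F^\times$. Then $\Cen_R(N)=1$. Every $N$-invariant subgroup of $R$ is $U(I)$ for some $I\subseteq J$, except that when $q=2$, $M=6$ and $|N|=21$ it may also be $U_b\times U(I)$ with $b\in F^\times$ and $I\subseteq J\setminus\{1\}$.
\end{proposition}

\begin{proof}
Let $\nu$ generate $N$. By~\eqref{eq:conj}, $U(i)$ is a one-dimensional space over $F$, or over $\bbF_{q^{M/2}}$ if $i=M/2$, on which $\nu$ acts as the scalar $\nu^{1+q^i}$. So the eigenvalues of $\nu$ as an $\bbF_p$-linear map of $R$ are
\[
\nu^{\,p^u+p^{u+fi}}\qquad(i\in J,\ \ 0\leqslant u<\dim_{\bbF_p}U(i)).
\]
Modulo $p^n-1$ these exponents are distinct sparse integers. Indeed, for $i\geqslant1$ the two nonzero digits are at cyclic distance $fi\leqslant n/2$, and their positions determine $i$ and $u$. For $i=0$ we have $p=2$, and the exponent is $2^{u+1}$.

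Suppose that $(p^n,|N|)\neq(64,21)$. By Lemma~\ref{lem:large} the eigenvalues are distinct. On $U(i)$ the characteristic polynomial of $\nu$ is a power of an irreducible polynomial, so it is irreducible. Thus the $U(i)$ are pairwise non-isomorphic irreducible $\bbF_pN$-modules. Each has dimension at least $2$, as $n\geqslant3$. Both assertions follow.

Now let $p^n=64$ and $|N|=21$. Then $1+q^i$ is $2$, $3$, $5$ or $9$, and $U(i)$ has dimension $6$, $6$, $6$ or $3$ respectively. The orbits of these four numbers under doubling modulo $21$ are
\[
\{1,2,4,8,16,11\},\quad\{3,6,12\},\quad\{5,10,20,19,17,13\},\quad\{9,18,15\}.
\]
So $1$ is not an eigenvalue, different summands share no eigenvalue, and $U(i)$ is irreducible unless $q=2$ and $i=1$. In that case $\nu^3$ generates $\bbF_8^\times$, and the proper nontrivial submodules of $U(1)$ are the groups $U_b$.
\end{proof}

\subsection{Orbits}

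For $I\subseteq J$, define a field $E(I)$ between $F_0$ and $F$ by
\[
E(I)=\bbF_2\ \text{ if }0\in I,\qquad E(I)=\bbF_{q^{d(I)}}\ \text{ otherwise.}
\]
For subsets of $F$, let $\perp$ refer to the nondegenerate form $(s,t)\mapsto\Tr_{F/\bbF_p}(st)$. Then $E^\perp=\ker\Tr_{F/E}$ for each subfield $E$.

\begin{proposition}\label{prop:orbits}
The orbits of $U(I)$ on $\Lambda$ are the fibres of the map
\[
(x,y)\mapsto\big(\Tr_{F/E(I)}(xy),\,y\big).
\]
\end{proposition}

\begin{proof}
Each $u_{i,a}$ fixes $y$, which is nonzero, and adds to $xy$ an increment that does not depend on $x$. For $i\geqslant1$ the increment is $c-c^{q^{-i}}$ with $c=ay^{1+q^i}$, by~\eqref{eq:inc}. For $i=0$ it is $c-c^2$ with $c=\sqrt a\,y$. As $a$ runs over $F$, so does $c$. By the additive form of Hilbert's Theorem~90, the increments from $U(i)$ therefore form $E_i^\perp$, where $E_i=E(\{i\})$ is the fixed field of the automorphism involved. Those from $U(I)$ form
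\[
\sum_{i\in I}E_i^\perp=\Big(\bigcap_{i\in I}E_i\Big)^{\!\perp}=E(I)^\perp=\ker\Tr_{F/E(I)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:trans}
Let $S\leqslant T$ be transitive on $F^\times$, and put $E=E(I)$. Then $U(I){:}S$ is transitive on $\Lambda$ if and only if either $E=F_0$, or $(|F_0|,|E|)\in\{(2,4),(4,16)\}$ and $k=|T:SF^\times|$ is odd.
\end{proposition}

\begin{proof}
Let $C=\{c\in E\mid\Tr_{E/F_0}(c)=1\}$. By Proposition~\ref{prop:orbits}, the orbits of $U(I)$ are labelled by $C\times F^\times$, and $T$ permutes them by $(c,y)\mapsto(c^\sigma,\lambda y^\sigma)$. So $U(I){:}S$ is transitive if and only if the stabilizer $\la\varphi^{\ell k}\ra$ of $1$ in $S$ is transitive on $C$. This is certainly so if $E=F_0$.

Let $|E|=p^e$ and $|F_0|=p^{e_0}$ with $e_0<e$, so that $e_0\leqslant e/2$. Transitivity requires $|C|=p^{e-e_0}$ to divide $|\Aut(E)|=e$. This forces $p=2$ and $(e_0,e)=(1,2)$ or $(2,4)$. In these cases $C$ is the set of roots of $X^2+X+1$ or $X^4+X+1$, on which $\Aut(E)$ is regular. Hence $\la\varphi^{\ell k}\ra$ is transitive on $C$ exactly when $\ell k$ is odd. Since $\ell$ divides $2^n-1$, this means that $k$ is odd.
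\end{proof}

\section{Completing the classification}

\begin{proof}[Proof of Theorem~$\ref{thm:factors}$]
Suppose that $HZ=P{:}S'$ with $P\leqslant R$ and $S'\leqslant T$. As $|HZ:H|$ is prime to $p$, we have $P\leqslant H$, so $H=P{:}S$ with $S=H\cap S'$ and $SZ=S'$. We may therefore assume that $Z\leqslant H$. By Proposition~\ref{prop:model}, we must decide when $H$ is transitive on $\Lambda$.

\textsf{Step 1}: \emph{a transitive $H$ is conjugate to $P{:}S$ with $S$ transitive on $F^\times$.}
The group $R$ fixes the coordinate $y$, which takes every nonzero value on $\Lambda$. So the image $S$ of $H$ in $D=\GaL(W)$ is transitive on nonzero vectors. By Lemma~\ref{lem:Huppert}, whose exceptions do not occur under Hypothesis~\ref{hyp}, we may assume that $S\leqslant T$.

Put $P=H\cap R$ and $N=S\cap F^\times$. By the Schur--Zassenhaus theorem, after conjugating by an element of $R$ we have $N\leqslant H$. Then $PN\trianglelefteq H$, and the Frattini argument gives $H=P\,\Nor_H(N)$. Since $N\trianglelefteq T$ and $\Cen_R(N)=1$, we have $\Nor_{RT}(N)=T$. Hence $H=P{:}S$.

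It remains to test the groups $P$ listed in Proposition~\ref{prop:sub}.

\textsf{Step 2}: $P=U(I)$. We apply Proposition~\ref{prop:trans}. The condition $E(I)=F_0$ is (a) or~(c). The other two pairs of fields give (b) and~(d). They do not arise in the unitary case, where $d(I)$ is odd unless $I=\varnothing$, and $d(\varnothing)=2m\geqslant4$.

\textsf{Step 3}: $q=2$, $M=6$, $|N|=21$ and $P=U_b\times U(I)$ with $1\notin I$.
By Theorem~\ref{thm:one}, the transitive groups $S$ with $\ell=3$ have $k=2$. They are the groups $S_c$ with $c$ a non-cube, and they are regular on $F^\times$. By~\eqref{eq:conj}, $S_c$ normalizes $U_b$ if and only if $bc^3\in b^4\,\bbF_8^\times$, that is, if and only if $b/c$ is a cube. Thus $b$ is a non-cube and $S=S_b$. In particular, $b\notin\bbF_8$.

As $S$ is regular on $F^\times$, the group $H$ is transitive exactly when $P$ is transitive on the $32$ points of $\Lambda$ with $y=1$. This fails if $I=\varnothing$, since then $|P|=8$. Let $I\neq\varnothing$. The increments at $y=1$ from $U_b$ are the elements $a+\sqrt a$ with $a\in b\,\bbF_8$, and those from $U(I)$ form $E(I)^\perp$. Now $\Tr_{F/\bbF_2}(z(a+\sqrt a))=\Tr_{F/\bbF_2}(a(z+z^2))$ and $\bbF_8^\perp=\bbF_8$. So the group of increments from $P$ has orthogonal complement
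\[
\{z\in E(I)\mid b(z+z^2)\in\bbF_8\}.
\]
Since $E(I)$ is $\bbF_2$, $\bbF_4$ or $\bbF_8$, we have $z+z^2\in\bbF_8$ for all $z\in E(I)$. As $b\notin\bbF_8$, the complement is $\bbF_2$. Hence $P$ is transitive on the $32$ points, and we obtain~(e).
\end{proof}

Theorem~\ref{thm:LX} restricts only the intersection of $H$ with the socle. The last lemma passes from this to Hypothesis~\ref{hyp}.

\begin{lemma}\label{lem:parabolic}
Let $L$ be as in Hypothesis~$\ref{hyp}$, and let $H\leqslant\widehat G$ be transitive on $\Delta$ with $H\cap LZ\leqslant RT$. Then $H$ stabilizes a maximal totally singular subspace.
\end{lemma}

\begin{proof}
Put $H_1=H\cap LZ$, and suppose that $H_1\cap R=1$. Then $H_1$ embeds in the linear part $F^\times{:}m$ of $T$. The $p$-part of $|\widehat G:L|$ divides $2f$, and divides $f$ in the symplectic case. Since $|\Delta|$ divides $|H|$, in the three cases we get
\[
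q^{2m-1}\mid2mf,\qquad q^{m-1}\mid2mf,\qquad2^{n-1}\mid n
\]
respectively. Only $L=\Omega_8^+(2)$ survives. There $|\Delta|=120$ and $|T|=60$, so $H_1\cong T$ and $H\nleqslant L$. After conjugation by an element of $R$, the characteristic subgroup of order $15$ in $H_1$ is $F^\times$, whose only proper nonzero invariant subspaces are $U$ and $W$. So $H$ maps $U$ to $U$ or $W$. These lie in the same family of maximal totally singular subspaces, whence $H\leqslant L$, a contradiction.

Thus $\bfO_p(H_1)$ is a nontrivial normal $p$-subgroup of $H$. Let $V_0$ be its fixed space. The nonzero invariant subspace $V_0^\perp$ contains a nonzero fixed vector, so $U'=V_0\cap V_0^\perp$ is nonzero, totally isotropic and $H$-invariant. In the orthogonal case it is totally singular: otherwise $q$ is even and $U'$ contains one member of $\Delta$, hence all of them, and these span $V$. If $\dim U'<m$, then some but not all members of $\Delta$ lie in $(U')^\perp$ or, in the symplectic case, vanish on $U'$. This contradicts transitivity, so $\dim U'=m$.
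\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
By Theorem~\ref{thm:LX} and~\eqref{eq:G0}, we may assume that $\overline L$ is in Table~\ref{tab:LX} and that $G=G_0$. Lift $H$ to a group of semilinear maps, taken inside $\widehat G$ in rows~2--5. We verify the list at the end of Section~\ref{sec:class}. Row~1 follows from Lemma~\ref{lem:Huppert} and Theorem~\ref{thm:one}. Rows~2--4 follow from Lemma~\ref{lem:parabolic} and Theorem~\ref{thm:factors}.

In row~5, every solvable factor contains $R$, by~\cite[Remark~2]{BL}. The last paragraph of the proof of Lemma~\ref{lem:parabolic} shows that $H$ stabilizes a maximal totally singular subspace, and this is $U$ because $R$ stabilizes no other. Write $V=F\times F\times\bbF_q$ with $F=\bbF_{q^m}$ and with quadratic form $\Tr(xy)+z^2$, where $\Tr=\Tr_{F/\bbF_q}$. Then $\Delta$ is identified with the set of pairs $\pm v$ of a fixed non-square norm, and $y\neq0$ for each such $v$. The group $R$ fixes $y$ and contains the maps
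\[
(x,y,z)\mapsto\big(x-(2z+\Tr(wy))w,\ y,\ z+\Tr(wy)\big)\qquad(w\in F),
\]
which change $z$ arbitrarily. It also contains the maps $u_{1,a}$, extended to fix $z$. By~\eqref{eq:inc} and Hilbert's Theorem~90, these change $x$ arbitrarily subject to preserving $\Tr(xy)$. So the $R$-orbits on $\Delta$ correspond to the pairs $\pm y$. Hence $H$ is transitive on $\Delta$ if and only if the group it induces on $V/U^\perp=F$ is transitive on these pairs. Lemma~\ref{lem:Huppert} and Theorem~\ref{thm:one} list these groups.
\end{proof}

\end{document}
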